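\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\def\Abb{\mathbb{A}}
\def\Cbb{\mathbb{C}}
\def\Kbb{\mathbb{K}}
\def\Pbb{\mathbb{P}}
\def\Qbb{\mathbb{Q}}
\def\Zbb{\mathbb{Z}}
\def\Fcal{\mathcal{F}}
\def\Mcal{\mathcal{M}}
\def\Pcal{\mathcal{P}}
\def\Tcal{\mathcal{T}}
\def\Sk{\mathrm{Sk}}
\def\GL{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Finiteness of postcritically finite skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call an endomorphism $[G(x):q(x,w)]$ of $\mathbb{P}^k$ a twisted product if its action on the fibers comes from a single one-variable polynomial. Fix the degree and the dimension, and consider the postcritically finite maps of this form that are not twisted products. We prove the following.
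\begin{enumerate}
\item The orbit of the vertical critical hypersurface has bounded degree.
\item There are finitely many such maps over each base map $G$.
\item On $\mathbb{P}^2$, they form finitely many conjugacy classes.
\end{enumerate}
This determines, up to a finite set, the Zariski closure of the postcritically finite regular polynomial skew products of $\mathbb{C}^2$ in every degree. The quadratic case is due to Noytaptim and Zhong.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Postcritically finite maps}
An endomorphism of $\Pbb^k_\Cbb$ of degree $d\ge2$ is \emph{postcritically finite} (PCF) if the forward orbit of its critical hypersurface is algebraic. For $k=1$, PCF maps are Zariski dense in the parameter space. The dynamical Andr\'e--Oort problem of Baker--DeMarco~\cite{BD} asks which subvarieties contain a Zariski dense set of them. For curves, it was solved by Favre--Gauthier~\cite{FG22} in the polynomial case and by Ji--Xie~\cite{JX} in general.

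For $k\ge2$, PCF maps are rare. Ingram--Ramadas--Silverman~\cite{IRS} conjectured that they are not Zariski dense, and Gauthier--Taflin--Vigny~\cite{GTV} proved this. See also Gauthier--Taflin~\cite{GT} on sparsity, and DeMarco--Mavraki~\cite{DM} for a general conjectural framework. The problem is then to identify the Zariski closure of the PCF maps. Noytaptim and Zhong treated quadratic polynomial skew products.

\begin{thm}[Noytaptim--Zhong {\cite[Theorem 1.2]{NZ}}]\label{thm:NZ}
In the space of maps $(z^2+c_0,\ w^2+c_1z^2+c_2z+c_3)$, an irreducible subvariety of positive dimension with a Zariski dense set of PCF points lies in one of the families
\[
(z^2+c_0,\ w^2+c_3),\qquad (z^2,\ w^2+c_2z),\qquad (z^2,\ w^2+c_1z^2).
\]
\end{thm}

Their proof restricts the map to a few invariant lines and goes through the possible relations between the resulting quadratic polynomials. We solve the problem in every degree, and for all endomorphisms of $\Pbb^2$ that preserve a pencil of lines. The method also gives finiteness results in every dimension.

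\subsection{Fibered endomorphisms and twisted products}
Let $d,k\ge2$ and write $x=(x_1,\dots,x_k)$. A \emph{fibered endomorphism} of $\Pbb^k$ of degree $d$ is one that preserves the family of lines through $o=[0:\dots:0:1]$; see~\cite{DT} for their dynamics. After a linear change of the last coordinate, it takes the form
\begin{equation}\label{eq:form}
f[x:w]=[G(x):q(x,w)],\qquad q(x,w)=w^d+\sum_{j=2}^d a_j(x)w^{d-j}.
\end{equation}
Here the \emph{base} $G:\Cbb^k\to\Cbb^k$ is homogeneous of degree $d$ with $G^{-1}(0)=\{0\}$, and $a_j$ is a form of degree $j$. The pairs $(G,q)$ form a smooth affine variety $\Fcal$, on which $\GL_k$ acts by changing the coordinate $x$. The regular polynomial skew products $(p(z),q(z,w))$ of $\Cbb^2$ are the case $k=2$, $x=(z,1)$ and $G=(x_2^d\,p(x_1/x_2),x_2^d)$.

Set
\[
C_f=\{\partial_wq=0\}\subset\Pbb^k,\qquad \Pcal_f=\bigcup_{n\ge1}f^n(C_f).
\]
We say that $f$ is \emph{vertically PCF} if $\Pcal_f$ is algebraic. Every PCF map in $\Fcal$ is vertically PCF.

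\begin{defi}\normalfont
The map $f$ is a \emph{twisted product} if $q=w^d$, or if there are a nonzero form $\varphi$ of degree $e\ge1$ and constants $c_j$, with $c_j=0$ unless $e$ divides $j$, such that
\begin{equation}\tag{$\dagger$}\label{eq:twisted}
\varphi\circ G=\varphi^d\qquad\text{and}\qquad a_j=c_j\varphi^{j/e}\quad(2\le j\le d).
\end{equation}
\end{defi}

In this case put $Q(w)=w^d+\sum_jc_jw^{d-j}$. If $u^e=\varphi(x)$, then $q(x,uv)=u^dQ(v)$. So the substitution $w=uv$ turns $f$ into the product map $(x,u,v)\mapsto(G(x),u^d,Q(v))$. We will see that $f$ is vertically PCF exactly when $Q$ is PCF, which gives infinitely many examples in each degree.

There are other examples. The following one is in the spirit of Forn\ae ss--Sibony~\cite{FS}:
\begin{equation}\label{eq:example}
[x_1:x_2:w]\longmapsto[(x_1-2x_2)^2:x_1^2:w^2-2(x_1-2x_2)^2].
\end{equation}
Its base is PCF, and the critical line $\{w=0\}$ is sent to $\{w=-2x_1\}$, which falls on the cycle formed by $\{w=4x_2-2x_1\}$ and $\{w=2x_1\}$. It is not a twisted product, since $a_2\circ G$ is not proportional to $a_2^2$.

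\subsection{Rank}
In higher dimension, the fiber maps may depend on only part of the base. The next definition measures this.

\begin{defi}\normalfont
The \emph{rank} of $f$ is the transcendence degree over $\Cbb$ of the field generated by the forms $a_j\circ G^n$, for $2\le j\le d$ and $n\ge0$.
\end{defi}

Twisted products are exactly the maps of rank at most $1$ (Lemma~\ref{lem:rank}). Hence for $k=2$ all other maps have rank $k$. In general, if the rank $\rho$ satisfies $1<\rho<k$, then the homogeneous elements of degree $0$ of this field define a rational fibration of $\Pbb^{k-1}$, over a variety of dimension $\rho-1$, which the base map preserves.

\subsection{Main results}

\begin{thm}\label{thm:main}
Fix $d,k\ge2$. Let $\Sigma\subset\Fcal$ be the set of vertically PCF maps that are not twisted products.
\begin{enumerate}
\item The degree of $\Pcal_f$ is bounded on $\Sigma$.
\item For each $G$, only finitely many maps in $\Sigma$ have base $G$.
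\item The maps of rank $k$ in $\Sigma$ form finitely many $\GL_k$-orbits.
\end{enumerate}
In particular, apart from twisted products, there are only finitely many conjugacy classes of PCF endomorphisms of $\Pbb^2$ of degree $d$ that preserve a pencil of lines.
\end{thm}

The base is not assumed to be PCF. The rank condition in (3) cannot be dropped, as one sees by adding the component $x_3^2+cx_1^2$, $c\in\Cbb$, to the base of~\eqref{eq:example}.

Let $\Sk_d$ be the affine space of regular polynomial skew products $(p,q)$ of degree $d$ with $p$ and $q(z,\cdot)$ monic and centered. Let $\Tcal_0\subset\Sk_d$ be the family of products $(p(z),Q(w))$. For a rational number $\theta\in(0,1]$, let $\Tcal_\theta$ be the family
\[
\Bigl(z^d,\ w^d+\sum_{2\le j\le d,\ j\theta\in\Zbb}c_jz^{j\theta}w^{d-j}\Bigr),\qquad c_j\in\Cbb.
\]
Maps of this shape appear in Ueno's work on symmetries of Julia sets~\cite{Ueno}.

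\begin{cor}\label{cor:skew}
The Zariski closure of the set of PCF maps in $\Sk_d$ is the union of a finite set and of the families $\Tcal_\theta$, where $\theta$ runs over the fractions in $[0,1]$ with denominator at most $d$.
\end{cor}

For $d=2$ the fractions are $0$, $\frac12$ and $1$, and we recover Theorem~\ref{thm:NZ}.

Our starting point is the method used by Y.~Zhang~\cite[Theorem 3.1]{Zha26} to classify skew products whose multipliers lie in a number field. He recovers the individual fiber maps from the return maps over periodic points by Ritt's theory. Zariski density then yields the equation $\varphi\circ p=\varphi^d$. His return maps are power or Chebyshev maps. In Theorem~\ref{thm:key} we run this argument for return maps with any fixed Julia set, up to affine maps.

On a curve of parameters with infinitely many PCF points, theorems of Favre--Gauthier and Pakovich show that the nonconstant return maps have only finitely many such Julia sets. To reach a curve from a family of any dimension, we prove that density of PCF polynomials passes to every hypersurface on which a critical point becomes preperiodic (Lemma~\ref{lem:descent}). It follows that the return maps are constant in any family where $\Sigma$ is dense (Theorem~\ref{thm:constant}), and Theorem~\ref{thm:main} is deduced from this.

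Our bounds are not effective. We also do not study which subvarieties of the $\Tcal_\theta$ contain a dense set of PCF maps, as this is a question in one variable.

\section{Return maps and descent lemma}
This section collects the tools. The main one is the descent Lemma~\ref{lem:descent}.

\subsection{Return maps}
For $x\in\Cbb^k$, write $q_x=q(x,\cdot)$ and
\[
Q^n_x=q_{G^{n-1}(x)}\circ\dots\circ q_x,
\]
so that $f^n[x:w]=[G^n(x):Q_x^n(w)]$. These polynomials are monic and centered. By a \emph{periodic point} we always mean a periodic point of $G$ in affine space. Since $G$ extends to an endomorphism of $\Pbb^k$, periodic points are Zariski dense~\cite[Theorem 5.1]{Fak}. If $G^n(x)=x$, we call $Q_x^n$ a \emph{return map} at $x$. All return maps at $x$ have the same filled Julia set, denoted by $K_x$.

The following is a normalized form of~\cite[Corollary 2.6]{Zha26}.

\begin{lem}\label{lem:ritt}
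A polynomial has at most one expression as a composition of monic centered polynomials of degree $d$.
\end{lem}

\begin{proof}
Suppose that $U\circ F=V\circ H$, where all four polynomials are monic and centered of degree at least $2$, and $\deg F=\deg H$. By the theorem of Ritt and Engstrom~\cite{Eng} on decompositions with equal degrees, $U=V\circ A$ and $F=A^{-1}\circ H$ for an affine map $A$. As $F$ and $H$ are monic, $A$ is a translation. As $U$ and $V$ are centered, $A$ is the identity. We conclude by induction on the number of factors.
\end{proof}

\begin{lem}\label{lem:rank}
The following conditions on $f\in\Fcal$ are equivalent.
\begin{enumerate}
\item $f$ is a twisted product.
\item $f$ has rank at most $1$.
\item For all $i$ and $j$, the forms $a_i^j$ and $a_j^i$ are linearly dependent, and so are $a_i\circ G$ and $a_i^d$.
\end{enumerate}
In particular, twisted products form a Zariski closed subset of $\Fcal$.
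\end{lem}

\begin{proof}
Clearly (1) implies (2). If two nonzero forms $A$ and $B$ are algebraically dependent, they satisfy a weighted homogeneous relation. Then $A^{\deg B}/B^{\deg A}$ is algebraic over $\Cbb$, hence constant. So (2) implies (3).

Assume (3), and that some $a_i$ is nonzero. Write $a_i=\varphi^{i/e}$, where $\varphi$ is a form of degree $e$ that is not a proper power. If $a_j\ne0$, then $a_j^e$ is proportional to $\varphi^j$. By unique factorization, $e$ divides $j$ and $a_j$ is proportional to $\varphi^{j/e}$. Moreover $\varphi\circ G=\kappa\varphi^d$ with $\kappa\ne0$. Rescaling $\varphi$ makes $\kappa=1$.
\end{proof}

\begin{lem}\label{lem:values}
Let $f\in\Fcal$ and $\nu\ge1$.
\begin{enumerate}
\item If $f$ is vertically PCF and $\deg\Pcal_f\le\nu$, then every $Q^n_x$ has at most $\nu$ critical values in $\Cbb$. In particular, all return maps are PCF.
\item If every $Q^n_x$ has at most $\nu$ critical values in $\Cbb$, then $\Pcal_f=\bigcup_{j=1}^\nu f^j(C_f)$.
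\end{enumerate}
\end{lem}

\begin{proof}
(1) The case $x=0$ is trivial, so let $x\neq0$. We have $o\notin C_f$ and $f^{-1}(o)=\{o\}$, so $o\notin\Pcal_f$. Hence a line through $o$ meets $\Pcal_f$ in at most $\nu$ points. If $v$ is a critical value of $Q_x^n$, then $[G^n(x):v]\in\Pcal_f$ by the chain rule. This gives the bound. Applied to the iterates of a return map, it bounds the size of the postcritical set.

(2) Let $C$ be an irreducible component of $C_f$. It meets every line through $o$. Therefore, for $x\ne0$ and $1\le j\le\nu+1$, the polynomial $Q_x^{\nu+1}$ has a critical value $v_j$ with $[G^{\nu+1}(x):v_j]\in f^j(C)$. If these $\nu+1$ irreducible hypersurfaces were distinct, a general line through $o$ would avoid their pairwise intersections. The $v_j$ would then be distinct for general $x$. So two of the hypersurfaces coincide, and the claim follows.
\end{proof}

Having at most $\nu$ critical values is a Zariski closed condition on a monic polynomial of given degree. For a map as in~\eqref{eq:twisted} and $u^e=\varphi(x)\ne0$, we have $Q_x^n(w)=u^{d^n}Q^n(w/u)$. So the lemma shows that such a map is vertically PCF if and only if $Q$ is PCF.

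\subsection{Families of polynomials}
We recall some known results. PCF monic centered polynomials have algebraic coefficients (see e.g.~\cite{Ing}), so there are countably many of them. A marked point in a family is \emph{active} if its iterates do not form a normal family of functions of the parameter.

\begin{lem}\label{lem:active}
Consider a nonconstant algebraic family of monic centered polynomials, with marked critical points, over a smooth irreducible quasi-projective variety. Then some critical point is not persistently preperiodic. Any such critical point is active, and is preperiodic at some parameter.
\end{lem}

\begin{proof}
The first claim follows from countability. A conjugacy class contains finitely many monic centered polynomials, so the family is not isotrivial. In a non-isotrivial algebraic family, a critical point is active or persistently preperiodic, by Dujardin--Favre~\cite[Theorem 2.5]{DF}. The last claim is a standard consequence of Montel's theorem.
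\end{proof}

Following~\cite{Pak}, we write $B\in\mathrm{Inter}(A)$ if for some $a,b\ge1$ the map $(A^a,B^b)$ has a periodic irreducible curve which is not a horizontal or vertical line. We use the following part of a theorem of Favre and Gauthier.

\begin{thm}[Favre--Gauthier {\cite[Theorem B]{FG22}}]\label{thm:FG}
Let $A$ and $B$ be non-isotrivial families of polynomials of degree at least $2$ over an irreducible curve $Y$, each with an active marked point, all defined over $\overline\Qbb$. Suppose that the two marked points are simultaneously preperiodic at infinitely many parameters. Then there are $a,b\ge1$ and nonconstant polynomials $R,\tau,\pi$ over an algebraic closure of $\overline\Qbb(Y)$ such that
\[
\tau\circ A^a=R\circ\tau\qquad\text{and}\qquad\pi\circ B^b=R\circ\pi.
\]
\end{thm}

In this situation $(A^a,B^b)$ maps the curve $\tau(z)=\pi(w)$ into itself, so $B\in\mathrm{Inter}(A)$.

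\begin{thm}[Pakovich {\cite[Theorem 1.1]{Pak}}]\label{thm:Pak}
Let $A\in\Cbb[w]$ have degree at least $2$. There are polynomials $B_1,\dots,B_s$ such that every $B\in\mathrm{Inter}(A)$ is conjugate to some $\mu\circ B_i^n$, where $\mu$ is an affine symmetry of the Julia set of $B_i$.
\end{thm}

The polynomials $\mu\circ B_i^n$ and $B_i$ have the same filled Julia set. Hence the elements of $\mathrm{Inter}(A)$ have finitely many filled Julia sets up to affine maps.

\subsection{Descent lemma}
Fix $D\ge2$ and $m\ge1$. Let $\Mcal=\Mcal_{D,m}\simeq\Abb^N$, with $N=m(D-1)$, be the space of parameters
\[
t=(b_l,c_{l,1},\dots,c_{l,D-1})_{1\le l\le m},\qquad \sum_ic_{l,i}=0.
\]
To $t$ we attach the monic centered polynomials
\[
P_l(w)=b_l^D+D\int_0^w\prod_i(u-c_{l,i})\,du\qquad(1\le l\le m).
\]
The map $t\mapsto(P_1,\dots,P_m)$ is finite and flat onto the space of $m$-tuples of monic centered polynomials of degree $D$. We call $t$ PCF if all the $P_l$ are.

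\begin{lem}\label{lem:descent}
Let $Z\subset\Mcal$ be an irreducible subvariety in which PCF points are Zariski dense. Let $c$ be a marked critical point of $P=P_l$ that is not persistently preperiodic on $Z$. Let $a,b\ge1$, and let $Y$ be an irreducible component of
\[
Z\cap\{P^{a+b}(c)=P^a(c)\}.
\]
Then PCF points are Zariski dense in $Y$.
\end{lem}

\begin{proof}
\textbf{Step 1. We set up a height.}
This is the critical height of Ingram~\cite{Ing} and Favre--Gauthier~\cite{FG15}, adapted to tuples.

For $n\ge1$, let $\xi_n(t)=(P_l^n(c_{l,i}))_{l,i}\in\Abb^N$. The coefficient of $w^{D-j}$ in $P_l$ is a form of degree $j$ in $t$. So the coordinates of $\xi_1$ are forms of degree $D$. Their only common zero is $t=0$, because $w^D$ is the only monic centered polynomial of degree $D$ whose critical values all vanish. The coordinates of $\xi_n$ have degree $D^n$, and their leading forms are powers of those of $\xi_1$. Thus $\xi_n$ extends to an endomorphism of $\Pbb^N$.

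For a place $v$ of $\Qbb$, put $h_{n,v}=\log^+\|\xi_n\|_v$ on $\Abb^N(\Cbb_v)$, using the maximum norm. We claim that
\begin{equation}\label{eq:tate}
|h_{n+1,v}-Dh_{n,v}|\le C_v\qquad(n\ge1),
\end{equation}
with constants $C_v$ that vanish for almost all $v$. Let $T=\max(1,\|t\|_v)$. There is $A_v\ge1$, equal to $1$ for almost all $v$, such that the coefficient of $w^{D-j}$ in $P_l$ is bounded by $A_vT^j$ and, by the Nullstellensatz, $\max(1,\|\xi_1\|_v)\ge T^D/A_v$.

Suppose that $v$ is finite and $A_v=1$. Then either $T=1$ and all $h_{n,v}$ vanish, or $\|\xi_n\|_v>T$ and $\|\xi_{n+1}\|_v=\|\xi_n\|_v^D$ for all $n$. At the remaining places, if $T$ is large enough, induction gives
\[
\|\xi_n\|_v\ge4A_vT\qquad\text{and}\qquad\tfrac12\|\xi_n\|_v^D\le\|\xi_{n+1}\|_v\le2\|\xi_n\|_v^D.
\]
Otherwise the monic polynomials $P_l$ have bounded coefficients, and \eqref{eq:tate} is clear. This proves the claim.

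Hence $D^{-n}h_{n,v}$ converges uniformly to a function $g_v\ge0$, and
\begin{equation}\label{eq:orbit}
h_{n,v}\le D^ng_v+C_v\qquad(n\ge1).
\end{equation}
View a polynomial $s$ of degree at most $e$ as a section of $\mathcal O(e)$ on $\Pbb^N$, and set $\|s\|_v=|s|_v\exp(-eg_v)$. This metric on $\mathcal O(1)$ is a uniform limit of roots of pullbacks of the standard metric by the morphisms $\xi_n$, and it is standard at almost all places. So it is a semipositive adelic metric in the sense of S.~Zhang~\cite{Zha95}. The associated height is $h=\lim D^{-n}h_{\rm Weil}\circ\xi_n$, which is nonnegative on $\Pbb^N(\overline\Qbb)$. By~\eqref{eq:orbit} and Northcott's theorem, a point $t\in\Mcal(\overline\Qbb)$ is PCF if and only if $h(t)=0$.

For an irreducible subvariety $X\subset\Pbb^N$ over $\overline\Qbb$, let $H(X)$ be the top arithmetic self-intersection number of this metrized bundle on $X$. We extend $H$ linearly to cycles, and identify subvarieties of $\Mcal$ with their closures. We use two standard facts.
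\begin{itemize}
\item[(a)] We have $H(X)\ge0$, with equality if $X$ has a Zariski dense set of points of height $0$. Since $h\ge0$, this follows from the theorem on successive minima~\cite[Theorem 1.10]{Zha95}.
\item[(b)] If $s\in\Qbb[t]$ has degree at most $e$ and does not vanish identically on $X$, then
\[
H(\operatorname{div}(s|_X))\le eH(X)+\deg X\sum_v\log\sup\|s\|_v.
\]
This follows from the induction formula for heights~\cite{Zha95,CLT}, in which $\log\|s\|_v$ is integrated against a positive measure of mass $\deg X$.
\end{itemize}
The variety $Z$ is defined over $\overline\Qbb$ because PCF points are algebraic. By (a), $H(Z)=0$.

\smallskip
\textbf{Step 2. We show that $H(Z)=0$ implies $H(Y)=0$.}
We use a Vandermonde determinant written in a basis built from iterates, an idea taken from Baker~\cite{Bak}. Let $J=D^\ell$ and $y_i=P^{a+ib}(c)$ for $0\le i<J$. Set
\[
\Delta=\prod_{0\le i<j<J}(y_j-y_i)\in\Qbb[t].
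\]
No factor vanishes identically on $Z$, and each factor vanishes on the hypersurface $Y$. So the cycle $\operatorname{div}(\Delta|_Z)-\binom J2Y$ is effective.

For $0\le j<J$, write $j=\sum_{n<\ell}j_nD^n$ in base $D$, and put
\[
B_j(w)=\prod_{n<\ell}\bigl(P^n(w)\bigr)^{j_n}.
\]
This polynomial is monic of degree $j$, so $\Delta=\det(B_j(y_i))$. Each of the $J!$ terms of the determinant is, up to sign, a product of at most $JD\ell$ factors of the form $P^n(c)$ with $n\ge1$. View $\Delta$ as a section of $\mathcal O(e)$ with $e$ large. Since $g_v\geq0$, inequality~\eqref{eq:orbit} gives
\[
\sum_v\log\sup\|\Delta\|_v\le\log J!+JD\ell\sum_vC_v=O(J\log J).
\]
Now (a), (b) and $H(Z)=0$ yield $0\le\binom J2H(Y)\le O(J\log J)$. Letting $\ell\to\infty$, we get $H(Y)=0$.

\smallskip
\textbf{Step 3. PCF points are dense in every irreducible $X\subset\Mcal$ with $H(X)=0$.}
We use induction on $\dim X$. Points were treated in Step 1. Let $\dim X\ge1$, and let $U$ be a nonempty smooth Zariski open subset of $X$. Some $P_l$ is nonconstant on $U$. By Lemma~\ref{lem:active}, one of its critical points is preperiodic at a point of $U$, but not persistently. Let $X'$ be a component through this point of the corresponding hypersurface of $X$. Step 2, applied to $X$, gives $H(X')=0$. By induction, $X'\cap U$ contains a PCF point.

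Taking $X=Y$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{One Julia set on a dense set of fibers implies twisted product}
The next theorem extends the first assertion of~\cite[Theorem 3.1]{Zha26}, where the base is a power or Chebyshev map and each $K_x$ is a disk or a segment.

\begin{thm}\label{thm:key}
Let $f\in\Fcal$. Suppose that there is a Zariski dense set $E\subset\Cbb^k$ of periodic points such that the sets $K_x$, $x\in E$, are affine images of one another. Then $f$ is a twisted product.
\end{thm}

\begin{proof}
We may assume that $a_i\ne0$ for some $i$. Fix $y\in E$ with $a_i(y)\,a_i(G(y))\ne0$.

\textbf{Step 1. We compare the fiber maps.}
Let $x\in E$, and let $A$ be an affine map with $A(K_y)=K_x$. Denote by $\beta_x$ the B\"ottcher coordinate of the return maps at $x$ that is tangent to the identity at infinity. These maps are monic and centered, so $\beta_x(w)=w+O(1/w)$. The Green function of $K_x$ equals $\log|\beta_x|$ near infinity. Hence $\beta_x\circ A=\lambda\beta_y$ for a constant $\lambda\ne0$, and comparing expansions gives $A(w)=\lambda w$.

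Let $n\ge2$ be a common period of $x$ and $y$. The identity $\beta_x\circ Q^n_x=\beta_x^{d^n}$ shows that $Q_x^n$ is the polynomial part of $\beta_x^{d^n}$, and likewise for $y$. Therefore
\[
Q_x^n(w)=\lambda^{d^n}Q_y^n(w/\lambda).
\]
The right-hand side is the composition of the monic centered polynomials
\[
\lambda^{d^{l+1}}q_{G^l(y)}\bigl(w/\lambda^{d^l}\bigr),\qquad 0\le l<n.
\]
By Lemma~\ref{lem:ritt}, the $l$-th of them equals $q_{G^l(x)}$. For $l=0$ and $l=1$ we obtain
\[
a_j(x)=\lambda^ja_j(y)\quad(2\le j\le d),\qquad a_i(G(x))=\lambda^{id}a_i(G(y)).
\]

\textbf{Step 2. We eliminate $\lambda$.}
The identities
\[
a_j^i=\frac{a_j(y)^i}{a_i(y)^j}\,a_i^j,\qquad a_i\circ G=\frac{a_i(G(y))}{a_i(y)^d}\,a_i^d
\]
hold at every point of $E$, hence everywhere. Lemma~\ref{lem:rank} completes the proof.
\end{proof}

\subsection{Return maps are constant in families}
Let $W$ be an irreducible affine variety with a morphism to $\Fcal$, and let $\Kbb$ be an algebraic closure of $\Cbb(W)$. The \emph{generic member} $f_W$ is a map of the form~\eqref{eq:form} over $\Kbb$. As an abstract field, $\Kbb$ is isomorphic to $\Cbb$. We fix such an isomorphism whenever we speak of Julia sets of polynomials over $\Kbb$.

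A periodic point $y\in\Kbb^k$ of $f_W$ is called \emph{constant} if $q_{G^l(y)}$ has coefficients in the subfield $\Cbb\subset\Kbb$ for all $l\ge0$. It is equivalent to ask that one return map at $y$ have coefficients in $\Cbb$. Indeed, the factors of such a return map are fixed by $\mathrm{Aut}(\Kbb/\Cbb)$, by Lemma~\ref{lem:ritt}.

We will use that the scheme $\{G^n(x)=x\}\subset\Fcal\times\Abb^k$ is finite and flat over $\Fcal$. This holds because it is cut out by $k$ equations whose homogenizations have no common zero at infinity.

\begin{lem}\label{lem:spread}
Suppose that some $t_0\in W$ is vertically PCF, and that the constant periodic points of $f_W$ are Zariski dense in $\Kbb^k$. Then all members $f$ of $W$ are vertically PCF, and $\deg\Pcal_f$ is bounded on $W$.
\end{lem}

\begin{proof}
Let $\nu$ be the degree of $\Pcal_f$ at $t_0$, and let $y$ be a constant periodic point. Its coordinates are integral over $\Cbb[W]$, so evaluation at $t_0$ extends to a $\Cbb$-algebra homomorphism $\Cbb[W][y]\to\Cbb$. This specialization leaves each $Q_y^n$ unchanged. By Lemma~\ref{lem:values}(1), $Q^n_y$ has at most $\nu$ critical values for every $n\geq1$.

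For fixed $n$, the pairs $(t,x)\in W\times\Abb^k$ for which $Q_x^n$ has at most $\nu$ critical values form a closed set. It contains a dense subset of the geometric generic fiber, so it is all of $W\times\Abb^k$. We conclude by Lemma~\ref{lem:values}(2), since $\deg f^j(C_f)\le(d-1)d^{j(k-1)}$.
\end{proof}

\begin{thm}\label{thm:constant}
Let $S\subset\Fcal$ be an irreducible closed subvariety in which $\Sigma\cap S$ is Zariski dense. Then every periodic point of $f_S$ is constant.
\end{thm}

\begin{proof}
A \emph{marking} of $S$ consists of the following data, for some $m,n\geq1$:
\begin{itemize}
\item an irreducible variety $S'$ with a finite surjective morphism to $S$;
\item morphisms $x^{(1)},\dots,x^{(m)}:S'\to\Abb^k$ with $G^n(x^{(l)})=x^{(l)}$;
\item a morphism $\Phi:S'\to\Mcal_{d^n,m}$ along which $P_l=Q^n_{x^{(l)}}$ for all $l$.
\end{itemize}
The points over $\Sigma$ are dense in $S'$. So by Lemma~\ref{lem:values}(1), PCF points are dense in $\overline{\Phi(S')}$.

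Let $r\le\dim S$ be the largest dimension of $\overline{\Phi(S')}$ over all markings. Every periodic point of $f_S$ occurs in some marking, so we must prove that $r=0$. Assume that $r\ge1$, and fix a marking $(S',\Phi)$ that attains $r$.

\smallskip
\textbf{Step 1. We cut the family by $r-1$ critical relations.}
Let $U\subset S'$ be a dense open set such that the fibers of $\Phi|_U$ have dimension $\dim S-r$. Choose $t_0\in U$ lying over $\Sigma$. Then $\Phi$ is nonconstant on every irreducible subvariety through $t_0$ of codimension less than $r$.

We construct irreducible closed subvarieties
\[
S'=W_0\supset W_1\supset\dots\supset W_{r-1}\ni t_0,\qquad\operatorname{codim}W_j=j.
\]
Suppose that $W_{j-1}$ is given. As $\Phi$ is nonconstant on it, some marked critical point $c_j$ is not persistently preperiodic on $W_{j-1}$. But $c_j$ is preperiodic at $t_0$. Let $W_j$ be a component through $t_0$ of the hypersurface of $W_{j-1}$ defined by this relation.

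Put $W=W_{r-1}$, and let $\Kbb$ be an algebraic closure of $\Cbb(W)$. The morphism $\Phi$ is nonconstant on $W$. Since $t_0\in W$, Lemma~\ref{lem:rank} shows that $f_W$ is not a twisted product.

\smallskip
\textbf{Step 2. We relate the nonconstant return maps of $f_W$.}
Let $y,y'\in\Kbb^k$ be nonconstant periodic points of $f_W$, and let $n'$ be a multiple of $n$ and of their periods. We claim that $Q^{n'}_{y'}\in\mathrm{Inter}(Q^{n'}_y)$.

Let $V\to S'$ be the scheme that parametrizes two fixed points of $G^{n'}$, together with a point of $\Mcal_{d^{n'},m+2}$ representing the return maps of degree $d^{n'}$ at $x^{(1)},\dots,x^{(m)}$ and at these two points. It is finite and flat over $S'$, and it carries a morphism $\Psi:V\to\Mcal_{d^{n'},m+2}$.

The pair $(y,y')$ lifts to a $\Kbb$-point of $V$ over the generic point of $W$. Let $V_{r-1}$ be its closure. By going-down for flat morphisms, there are irreducible closed subvarieties $V_{r-1}\subset\dots\subset V_0$ of $V$ such that $V_j$ maps onto $W_j$. Set $Z_j=\overline{\Psi(V_j)}$. We have the following three facts.
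\begin{itemize}
\item The variety $V_0$ is a marking of $S$. So $\dim Z_0\le r$, and PCF points are dense in $Z_0$.
\item A critical point of a polynomial is a critical point of its iterates, so on $V_0$ each $c_j$ coincides with one of the critical points marked by $\Psi$. It is persistently preperiodic on $Z_j$ and not on $Z_{j-1}$. In particular $Z_j\subsetneq Z_{j-1}$.
\item Some $x^{(l)}$ is a nonconstant periodic point of $f_W$, so $\dim Z_{r-1}\ge1$.
\end{itemize}
It follows that $\dim Z_j=r-j$. Thus $Z_j$ is a component of the hypersurface of $Z_{j-1}$ defined by a preperiodicity relation for $c_j$. Applying Lemma~\ref{lem:descent} $r-1$ times, we find that the curve $Z_{r-1}$ contains infinitely many PCF points. In particular it is defined over $\overline\Qbb$.

The last two polynomials of the tuple are nonconstant on this curve. By Lemma~\ref{lem:active}, each has an active critical point over its smooth part. Both critical points are preperiodic at every PCF point. Theorem~\ref{thm:FG} gives the claim.

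\smallskip
\textbf{Step 3. We reach a contradiction.}
By Step 2 and Theorem~\ref{thm:Pak}, the sets $K_y$ attached to the nonconstant periodic points of $f_W$ fall into finitely many classes up to affine maps. If these points were Zariski dense, so would be those of one class. Then $f_W$ would be a twisted product by Theorem~\ref{thm:key}, which Step 1 excludes.

Hence the constant periodic points of $f_W$ are Zariski dense. By Lemma~\ref{lem:spread}, every member of $W$ is vertically PCF. So $\Phi(W)$ consists of PCF points and is countable. This is impossible, since $\Phi$ is nonconstant on $W$.
\end{proof}

\subsection{Proof of (1) and (2)}
Let $S$ be one of the finitely many irreducible components of $\overline\Sigma$. Theorem~\ref{thm:constant} and Lemma~\ref{lem:spread} show that $\deg\Pcal_f$ is bounded on $S$. This proves (1).

For (2), let $S$ be an irreducible component of the closure of the set of maps in $\Sigma$ with base $G$. The periodic points $y$ of $f_S$ lie in $\Cbb^k$, and $a_j(y)\in\Cbb$ for all of them by Theorem~\ref{thm:constant}. They are Zariski dense, so the forms $a_j$ have coefficients in $\Cbb$. Hence $S$ is a point.

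\subsection{Proof of (3)}
Suppose that there are infinitely many orbits of maps of rank $k$ in $\Sigma$. Let $S$ be a minimal $\GL_k$-invariant closed subset of $\Fcal$ that contains infinitely many of them. Since $\GL_k$ is connected, minimality implies that $S$ is irreducible, that these orbits are dense in $S$, and that $S$ has no open orbit. We will contradict the last property.

By the Jacobian criterion, $f_S$ has rank $k$. Choose $A_1,\dots,A_k$ among its forms $a_j\circ G^n$ with nonzero Jacobian determinant $\mathrm{Jac}$. Let $\partial$ be a $\Cbb$-derivation of $\Kbb=\overline{\Cbb(S)}$, acting on polynomials through their coefficients. There is a unique vector $v\in\Kbb(x)^k$ such that
\[
\partial A_i+dA_i\cdot v=0\qquad(1\le i\le k).
\]
By Cramer's rule, $v$ is homogeneous of degree $1$.

Let $y$ be a periodic point with $\mathrm{Jac}(y)\ne0$. By Theorem~\ref{thm:constant} we have $A_i(y)\in\Cbb$, and applying $\partial$ gives $\partial y=v(y)$. If also $\mathrm{Jac}(G(y))\ne0$, the same holds for the periodic point $G(y)$. We now apply $\partial$ to $G(y)$ and to $a_j(y)\in\Cbb$. Since such points $y$ are Zariski dense, we obtain the identities
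\begin{equation}\label{eq:field}
v\circ G=\partial G+dG\cdot v,\qquad\partial a_j+da_j\cdot v=0.
\end{equation}

Write $v=(v_1,\dots,v_k)/v_0$, where the forms $v_0,\dots,v_k$ have no common factor. As $G$ is finite, the forms $v_i\circ G$ have no common factor either. The first identity in~\eqref{eq:field} then shows that $v_0\circ G$ divides $v_0$. Since $d\ge2$, the form $v_0$ is constant, and $v(x)=Lx$ for a matrix $L$. Thus
\[
\partial G=L\circ G-dG\cdot Lx,\qquad\partial a_j=-da_j\cdot Lx.
\]
This says that $\partial f_S$ is tangent to the $\GL_k$-orbit of $f_S$. As $\partial$ varies, the vectors $\partial f_S$ fill the tangent space of $S$ at its geometric generic point. So a general orbit in $S$ has dimension $\dim S$ and is open, a contradiction.

For $k=2$, every map in $\Sigma$ has rank $2$ by Lemma~\ref{lem:rank}. This gives the last assertion of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:skew}}
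A $\GL_2$-orbit meets $\Sk_d$ in a finite set. Indeed, only finitely many M\"obius maps conjugate a given polynomial to a monic centered polynomial. The normalization of $G$ then determines their lifts to $\GL_2$ up to a $(d-1)$-th root of unity. So by Theorem~\ref{thm:main}, all but finitely many PCF maps in $\Sk_d$ are twisted products.

Let $(p,q)\in\Sk_d$ be a twisted product. If $q=w^d$, it lies in $\Tcal_0$. Otherwise, the zeros of $\varphi$ in $\Pbb^1$ form a finite totally invariant set of $p$. If $\infty$ is the only zero, the $a_j(z)$ are constant and the map again lies in $\Tcal_0$. If not, then $p=z^d$ because $p$ is monic and centered, and $\varphi$ is a monomial. Then $a_j(z)$ is a constant multiple of $z^{j\theta}$ for some $\theta\in(0,1]$ independent of $j$. Since some $a_j$ is nonzero, the denominator of $\theta$ is at most $d$.

It remains to show that PCF maps are dense in each $\Tcal_\theta$. A member of $\Tcal_\theta$ is PCF as soon as $p$ and $Q=q(1,\cdot)$ are. Let $e$ be the denominator of $\theta$. It suffices to prove that PCF polynomials are dense in
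\[
\Lambda_e=\Bigl\{w^d+\sum_{2\le j\le d,\ e\mid j}c_jw^{d-j}\Bigr\}.
\]
The $e$-th roots of unity act on the critical points of $Q\in\Lambda_e$, and this action preserves preperiodicity. For general $Q$, discard the point $0$ if it is fixed. The remaining critical points form $\dim\Lambda_e$ classes under this action, namely $d-1$ if $e=1$ and $\lfloor d/e\rfloor$ if $e\ge2$.

Start from any nonempty Zariski open subset of $\Lambda_e$, and mark the critical points on a finite cover. By Lemma~\ref{lem:active}, we can pass $\dim\Lambda_e$ times in succession to an irreducible hypersurface on which a new class becomes preperiodic. The point obtained at the end is PCF. \qed

\begin{thebibliography}{GTV23}

\bibitem[Bak06]{Bak} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. 13 (2006), 245--257.

\bibitem[BD13]{BD} M.~Baker and L.~DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi 1 (2013), e3.

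\bibitem[CLT09]{CLT} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009), 977--1014.

\bibitem[DM24]{DM} L.~DeMarco and N.~M.~Mavraki, \emph{The geometry of preperiodic points in families of maps on $\Pbb^N$}, preprint, 2024.

\bibitem[DF08]{DF} R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

\bibitem[DT21]{DT} C.~Dupont and J.~Taflin, \emph{Dynamics of fibered endomorphisms of $\mathbb{CP}(k)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021).

\bibitem[Eng41]{Eng} H.~T.~Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. 63 (1941), 249--255.

\bibitem[Fak03]{Fak} N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003), 109--122.

\bibitem[FG15]{FG15} C.~Favre and T.~Gauthier, \emph{Distribution of postcritically finite polynomials}, Israel J. Math. 209 (2015), 235--292.

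\bibitem[FG22]{FG22} C.~Favre and T.~Gauthier, \emph{The arithmetic of polynomial dynamical pairs}, Ann. of Math. Stud. 214, Princeton University Press, 2022.

\bibitem[FS92]{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Critically finite rational maps on $\Pbb^2$}, Contemp. Math. 137 (1992), 245--260.

\bibitem[GT26]{GT} T.~Gauthier and J.~Taflin, \emph{Sparsity and uniformity in dynamical Manin--Mumford problems}, arXiv:2610.15169.

\bibitem[GTV23]{GTV} T.~Gauthier, J.~Taflin and G.~Vigny, \emph{Sparsity of postcritically finite maps of $\Pbb^k$ and beyond: a complex analytic approach}, arXiv:2305.02246.

\bibitem[Ing12]{Ing} P.~Ingram, \emph{A finiteness result for post-critically finite polynomials}, Int. Math. Res. Not. (2012), 524--543.

\bibitem[IRS23]{IRS} P.~Ingram, R.~Ramadas and J.~H.~Silverman, \emph{Post-critically finite maps on $\Pbb^n$ for $n\ge2$ are sparse}, Trans. Amer. Math. Soc. 376 (2023), 3087--3109.

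\bibitem[JX23]{JX} Z.~Ji and J.~Xie, \emph{DAO for curves}, arXiv:2302.02583.

\bibitem[NZ26]{NZ} C.~Noytaptim and X.~Zhong, \emph{Unlikely intersections in families of polynomial skew products}, arXiv:2604.04881.

\bibitem[Pak25]{Pak} F.~Pakovich, \emph{On intertwined polynomials}, arXiv:2510.01877.

\bibitem[Uen20]{Ueno} K.~Ueno, \emph{Polynomial skew products whose Julia sets have infinitely many symmetries}, Kyoto J. Math. 60 (2020).

\bibitem[Zha95]{Zha95} S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

\bibitem[Zha26]{Zha26} Y.~Zhang, \emph{Special regular polynomial skew products}, arXiv:2604.12173.

\end{thebibliography}
\end{document}
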